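\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\teich}{\mathscr T}
\newcommand{\per}{\mathscr D}
\newcommand{\Per}{\mathscr P}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The hyperk\"ahler Torelli theorem by two twistor rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the global Torelli theorem for hyperk\"ahlerian manifolds from the local Torelli theorem, the Calabi--Yau theorem and the Demailly--P\u{a}un criterion. Two successive twistor rotations give an explicit local trivialization of the separated period map. No limit of graphs of isomorphisms is taken, and the Hausdorff property of the separated Teichm\"uller space is obtained along the way.
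\end{abstract}

\maketitle

\section*{Introduction}

Verbitsky's Torelli theorem \cite{verbitsky}, in the form given to it by Looijenga (\cite{looijenga}, Thm.~3.1), says that once inseparable points are identified, each connected component of the Teichm\"uller space of a hyperk\"ahlerian manifold is a copy of the period domain. The proofs of Verbitsky, Huybrechts \cite{huy:bourbaki} and Looijenga have two stages. The first produces a Hausdorff quotient. It descends from the Main Lemma of Burns--Rapoport \cite{br} and requires control over limits of graphs of isomorphisms, which is obtained from Bishop's compactness theorem or, in \cite{looijenga}, from the relative Douady space and a properness theorem of Fujiki. The second stage shows that this quotient covers the period domain, by continuing a section across the boundary of a ball. Looijenga reduced the second stage to half a page, but his argument needs the first. (The proof of Bakker--Lehn \cite{bl}, which assumes $b_2\ge 5$, is part of a moduli theory of singular symplectic varieties and has more prerequisites.)

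We replace both stages by one construction. Passing from one member of a twistor family to another is an operation on complex structures which is smooth in all parameters, commutes with isotopies and, by Calabi's uniqueness theorem, can be undone. We join a fixed period to a variable one by two twistor conics. Carrying the whole fiber over the fixed period along this path produces local sections of the period map, and these are disjoint because the path can be walked backwards. This is Lemma~\ref{lemma:main}. A paragraph of point set topology then shows simultaneously that inseparability is an equivalence relation, that the quotient is Hausdorff and that it covers the period domain. The proofs just mentioned also invoke Huybrechts' description of the K\"ahler cone of a general hyperk\"ahlerian manifold. We derive the case we need directly from the Demailly--P\u{a}un criterion, so that our only substantial inputs are the statements (A)--(D) below.

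\medskip

Several ingredients have a history. Chains of twistor conics go back to the proofs by Siu \cite{siu} and Looijenga \cite{looijenga81} that the period map for $K3$ surfaces is onto. The chain we use is part of the one in Prop.~3.7 of \cite{huy:bourbaki}, where it serves to connect two points and is attributed to \cite{asterisque}. Automorphisms are transported along twistor paths by Kaledin--Verbitsky \cite{kv}. Families of twistor paths occur in work of Markman--Mehrotra--Verbitsky \cite{mmv}, where the Torelli theorem is an input. Lemma~\ref{lemma:cone} is a variant of a result of Huybrechts \cite{huy:erratum} and follows his strategy, and the connectedness of the generic locus is already exploited in \cite{verbitsky}. What we believe to be new is the use of a moving chain as a trivialization, and the observation that this makes the separation argument unnecessary.

\section{The period map and twistor rotations}

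We fix a compact simply-connected manifold $M$ of dimension $4m$ and put $H:=H^2(M;\ZZ)$. By a \emph{hyperk\"ahlerian structure} on $M$ we always mean an irreducible one: a complex structure of K\"ahler type whose holomorphic $2$-forms are the multiples of a single, everywhere nondegenerate form. The \emph{Teichm\"uller space} $\teich$ is the space of these structures, with the $C^\infty$-topology, modulo the group $\diff^0(M)$ of diffeomorphisms isotopic to the identity. We fix a connected component $\Ccal$ of $\teich$ and only consider structures $J$ with $[J]\in\Ccal$.

\subsection*{Periods and positive cones}
We recall the standard set-up (\cite{beauville}, \cite{huy:basic}~\S1). The structures in $\Ccal$ share a Beauville--Bogomolov--Fujiki form $q:H\to\ZZ$, of signature $(3,b_2(M)-3)$. If $\alpha$ spans $H^{2,0}(M,J)$, then $(\operatorname{Re}\alpha,\operatorname{Im}\alpha)$ is a basis of an oriented positive plane $z\subset H_\RR$, the \emph{period} of $J$. We have $z^\perp=H^{1,1}(M,J;\RR)$, and $q$ is positive on K\"ahler classes. The oriented positive planes form a complex manifold $\per$, and we get the period map
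\[
\Per:\Ccal\to\per,
\]
whose fiber over $z$ we denote by $\Ccal_z$. We write $\la u,v\ra$ for the oriented plane with basis $(u,v)$.

The manifold $\per$ is connected and simply connected. Indeed, if $P$ is a positive $3$-space, then shrinking the second summand of $H_\RR=P\oplus P^\perp$ to zero is a deformation retraction of $\per$ onto the $2$-sphere of oriented planes in $P$.

The positive $3$-spaces form a contractible manifold, so they can be oriented coherently. We do this in such a way that $(\operatorname{Re}\alpha,\operatorname{Im}\alpha,\kappa)$ is an oriented basis of its span whenever $\kappa$ is a K\"ahler class for $J$. If this holds for one $J$, then it holds on all of $\Ccal$, since K\"ahler classes extend continuously to nearby complex structures \cite{ks}. An oriented plane $z$ in a positive $3$-space $P$ now has a well-defined unit normal
\[
\kappa(z,P)\in P\cap z^\perp .
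\]
For fixed $z$, the positive multiples of these normals make up the \emph{positive cone} $C_z$. It is one of the two components of $\{w\in z^\perp: q(w)>0\}$, and it contains the K\"ahler cone of every structure with period $z$.

\subsection*{Three classical facts}
We need the following.

\smallskip
\noindent\textbf{(A) The local Torelli theorem.} \emph{The map $\Per$ is a local homeomorphism.}
\smallskip

This combines two theorems: the period map embeds the base of the Kuranishi family of $J$ as an open subset of $\per$ (\cite{beauville}, Thm.~5), and every neighborhood of the origin in that base maps onto a neighborhood of $[J]$ in $\teich$ (Kuranishi \cite{kuranishi}); see also \cite{catanese}, Prop.~15. We give $\Ccal$ the complex structure for which $\Per$ is a local isomorphism. By a \emph{section} we mean a continuous section of $\Per$ over an open subset of $\per$. It follows from (A) that a section has open image and that two sections agree on an open set. The charts of \cite{looijenga} are sections, so our topology is the one used there. The additional orientation conventions of that paper single out a union of components of $\teich$.

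\smallskip
\noindent\textbf{(B) The Calabi--Yau theorem} \cite{yau}. \emph{For every K\"ahler class $\kappa$ of $J$ there is a unique Ricci-flat K\"ahler metric $g(J,\kappa)$ on $(M,J)$ with that class. If $J$ and $\kappa$ depend smoothly on finitely many real parameters, then so does $g(J,\kappa)$.}
\smallskip

The last assertion is the usual application of the implicit function theorem, which we recall. Near a parameter value $s_o$, Kodaira--Spencer theory \cite{ks} provides smooth families of holomorphic symplectic forms $\alpha_s$ and of K\"ahler forms $\omega_s$, with $\omega_{s_o}$ the Ricci-flat one. After adding to $\omega_s$ a small harmonic $(1,1)$-form, we have $[\omega_s]=\kappa_s$. The equation to be solved is $(\omega_s+\sqrt{-1}\,\partial_s\bar\partial_s\varphi)^{2m}=c_s(\alpha_s\bar\alpha_s)^m$, where the constant $c_s$ makes the integrals agree. Its linearization in $\varphi$ at $(s_o,0)$ is a nonzero multiple of the Laplacian, which is invertible modulo constants.

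\smallskip
\noindent\textbf{(C) The twistor construction} (\cite{beauville}, \cite{huy:basic}~\S1). \emph{Let $J$ have period $z$ and let $g=g(J,\kappa)$ with $q(\kappa)=1$. The complex structures for which $g$ is K\"ahler are hyperk\"ahlerian and form a $2$-sphere $S_g$. The period map takes $S_g$ bijectively onto the set of oriented planes in $P:=z+\RR\kappa$. For the member of $S_g$ with period $z'$, the K\"ahler class of $g$ is $\kappa(z',P)$.}
\smallskip

As $S_g$ is connected, all its members define points of $\Ccal$.

\subsection*{Rotations}
Let $z$ and $z'$ be oriented planes in a positive $3$-space $P$, and put
\[
\Ccal_z(P):=\{[J]\in\Ccal_z : \kappa(z,P)\text{ is a K\"ahler class for }J\}.
\]
Given $J$ with $[J]\in\Ccal_z(P)$, we form the metric $g=g(J,\kappa(z,P))$ and define the \emph{rotation} $R^P_{z',z}(J)$ as the member of $S_g$ with period $z'$.

\begin{lemma}\label{lemma:rotation}
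The complex structure $R^P_{z',z}(J)$ depends smoothly on $(J,z,z',P)$, and $R^P_{z',z}$ induces a bijection $\Ccal_z(P)\to\Ccal_{z'}(P)$.
\end{lemma}

\begin{proof}
Put $J':=R^P_{z',z}(J)$. By (C), $g$ is a Ricci-flat K\"ahler metric for $J'$ with class $\kappa(z',P)$. So $[J']\in\Ccal_{z'}(P)$, and uniqueness in (B) gives $g=g(J',\kappa(z',P))$. Hence $R^P_{z,z'}(J')=J$. Since $\diff^0(M)$ acts trivially on $H$, uniqueness also shows that rotations commute with its action. They therefore descend to mutually inverse maps on isotopy classes.

In a smooth family, $g$ varies smoothly by (B). So does the $g$-harmonic representative $\omega'$ of $\kappa(z',P)$. This is the K\"ahler form of $(g,J')$, and so $J'$, being determined by $\omega'=g(J'\cdot,\cdot)$, varies smoothly as well.
\end{proof}

\section{Generic periods}

Call $a\in H_\RR$ \emph{generic} if no nonzero polynomial function with rational coefficients vanishes at $a$. Such vectors are dense by Baire's theorem. Call $z\in\per$ \emph{generic} if the plane $z$ contains a generic vector. We write $V^\gen$ for the set of generic points of $V\subset\per$. The point of this definition is that one vector suffices: the other vector of a basis is free to move.

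\begin{lemma}\label{lemma:connected}
Every point of $\per$ has arbitrarily small open neighborhoods $V$ for which $V^\gen$ is connected and dense in $V$.
\end{lemma}

\begin{proof}
Write the point as $\la u,v\ra$, take small open balls $B\ni u$ and $B'\ni v$ in $H_\RR$, and let $V$ be the image of $B\times B'$ under the open map $(u',v')\mapsto\la u',v'\ra$. The union of the slices $\{u'\}\times B'$ with $u'$ generic and $B\times\{v'\}$ with $v'$ generic is dense in $B\times B'$. It is connected, because every slice of the first kind meets every slice of the second. So $V^\gen$ contains a connected set that is dense in $V$, and hence has both properties itself.
\end{proof}

Our last input is the following.

\smallskip
\noindent\textbf{(D) The Demailly--P\u{a}un criterion} (\cite{dp}, Thm.~0.1). \emph{The K\"ahler cone of a compact K\"ahler manifold $X$ is a connected component of the set of $w\in H^{1,1}(X;\RR)$ such that $\int_Yw^{\dim Y}>0$ for every irreducible analytic subset $Y\subset X$.}

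\begin{lemma}\label{lemma:cone}
If $z$ is generic, then every structure $J$ with period $z$ has K\"ahler cone $C_z$. So $\Ccal_z(P)=\Ccal_z$ for every positive $3$-space $P\supset z$.
\end{lemma}

\begin{proof}
Let $Y\subset (M,J)$ be an irreducible analytic subset of dimension $k>0$. Then $f(w):=\int_Yw^k$ is a polynomial function on $H_\RR$ with rational coefficients which is positive on K\"ahler classes. Choose a generic $a\in z$, so that $f(a)\neq0$, and write $a=\alpha+\bar\alpha$ with $\alpha$ of type $(2,0)$. Integration over $Y$ only sees the component of type $(k,k)$. Therefore $k$ is even and $f(e^{\sqrt{-1}t}\alpha+e^{-\sqrt{-1}t}\bar\alpha)$ does not depend on $t\in\RR$. The latter implies that $df_a$ vanishes on $z\cap a^\perp$. It also vanishes on $z^\perp$: for $w$ of type $(1,1)$ we have $df_a(w)=k\int_Y(\alpha+\bar\alpha)^{k-1}w=0$, since $k-1$ is odd.

So $df_a$, like $dq_a$, vanishes on $a^\perp$. By Euler's identity it follows that the $1$-form
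\[
2q\,df-kf\,dq
\]
is zero at $a$. Its coefficients are rational polynomials and $a$ is generic, so it is zero everywhere. This means that $f/q^{k/2}$ is constant on the connected set $C_z$. The constant is positive, as $C_z$ contains a K\"ahler class. Thus $C_z$ is a connected subset of the set described in (D). Since it contains the K\"ahler cone, it equals that cone.
\end{proof}

\section{The Torelli theorem}

Two points of $\teich$ are \emph{inseparable} if they do not have disjoint neighborhoods. They then lie in the same component. By (A), inseparability means that they have the same period $z$ and that sections through them agree along a sequence converging to $z$. This is the relation by which the \emph{separated Teichm\"uller space} $\teich_s$ is defined in \cite{looijenga}, \S2. We do not assume it to be transitive. We let $\Mod(M)$ be the group of isotopy classes of diffeomorphisms of $M$; the statement below then also holds for the subgroup that goes by this name in \cite{looijenga}.

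\begin{theorem}[Torelli theorem]\label{thm:main}
Inseparability is an equivalence relation on $\teich$, and the quotient $\teich_s$ is a Hausdorff complex manifold. On each of its connected components, the period map induces an isomorphism onto $\per$. The stabilizer in $\Mod(M)$ of such a component acts on $H^2(M;\ZZ)$ with finite kernel.
\end{theorem}

The geometry of the proof is contained in the following lemma.

\begin{lemma}\label{lemma:main}
Every $o\in\per$ has an open neighborhood $U$ over which there are sections $(\sigma_i)_{i\in F}$ of $\Per$, with pairwise disjoint images, such that $\Ccal_z=\{\sigma_i(z)\}_{i\in F}$ for all $z\in U^\gen$.
\end{lemma}

\begin{proof}
Choose for $z$ near $o$ an oriented basis $(u_z,v_z)$ of $z$ that depends smoothly on $z$. Choose a generic vector $a$ such that $o+\RR a$ is a positive $3$-space; this is a nonempty open condition on $a$. Take $U$ so small that for all $z\in U$, both
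\[
Q_z:=\RR u_o+\RR v_z+\RR a\qquad\text{and}\qquad P_z:=\RR u_z+\RR v_z+\RR a
\]
are positive $3$-spaces. Put $y:=\la u_o,a\ra$ and $y_z:=\la v_z,a\ra$. Then $Q_z$ contains $y$ and $y_z$, and $P_z$ contains $y_z$ and $z$. The planes $y$ and $y_z$ are generic for \emph{every} $z\in U$, because they contain $a$. So Lemmas~\ref{lemma:rotation} and~\ref{lemma:cone} give bijections
\begin{equation}\tag{$\dagger$}\label{eq:chain}
F:=\Ccal_y\xrightarrow{\ R^{Q_z}_{y_z,y}\ }\Ccal_{y_z}\xrightarrow{\ R^{P_z}_{z,y_z}\ }\Ccal_z(P_z).
\end{equation}
Let $\sigma_i(z)$ be the image of $i\in F$. If $J$ represents $i$, then $\sigma_i(z)$ is represented by the complex structure $R^{P_z}_{z,y_z}R^{Q_z}_{y_z,y}(J)$, which depends smoothly on $z$ by Lemma~\ref{lemma:rotation}. So $\sigma_i$ is a section. The images are disjoint because \eqref{eq:chain} is injective for every $z$. For generic $z$, the target of \eqref{eq:chain} is all of $\Ccal_z$ by Lemma~\ref{lemma:cone}.
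\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The components of $\teich$ are open, so it suffices to treat $\Ccal$. Let $U$ and $(\sigma_i)_{i\in F}$ be as in Lemma~\ref{lemma:main}, and let $x\in\Per^{-1}U$. By (A) and Lemma~\ref{lemma:connected}, there is a section $\tau$ through $x$ over an open $V\subset U$ with $V^\gen$ connected and dense. The open sets $\{z\in V:\tau(z)=\sigma_i(z)\}$, $i\in F$, are pairwise disjoint and cover $V^\gen$. So exactly one of them contains $V^\gen$. Its index $i(x)$ only depends on the germ of $\tau$ at $\Per(x)$, that is, on $x$, and the function $i(\cdot)$ is constant on the neighborhood $\tau(V)$ of $x$. If we give $F$ the discrete topology, then
\[
\Phi:\Per^{-1}U\to U\times F,\qquad x\mapsto(\Per(x),i(x)),
\]
is therefore a local homeomorphism. It is onto, as $\Phi(\sigma_i(z))=(z,i)$.

Points with distinct images under $\Phi$ have disjoint neighborhoods, since $U\times F$ is Hausdorff. If $\Phi(x)=\Phi(x')=(z,i)$, then sections through $x$ and $x'$ agree with $\sigma_i$ at all generic points near $z$, and so $x$ and $x'$ are inseparable. As inseparable points have the same period, it follows that inseparability is an equivalence relation on $\Ccal$, and that $\Phi$ identifies the part over $U$ of the quotient $\Ccal_s$ with $U\times F$. In other words, $\Ccal_s\to\per$ is a covering map. But $\Ccal_s$ is connected and nonempty, and $\per$ is connected and simply connected. So this map is a homeomorphism, and hence an isomorphism for the complex structure that $\Ccal_s$ inherits from $\Ccal$.

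In particular, $F$ has one element, so that the fiber of $\Ccal$ over a generic period is a single point $[J]$. Fix a K\"ahler class $\kappa$ for $J$. A mapping class which preserves $\Ccal$ and acts trivially on $H$ fixes $[J]$. It is thus represented by an automorphism of $(M,J)$ that fixes $\kappa$, which by (B) is an isometry of $g(J,\kappa)$. The isometry group of a compact Riemannian manifold is a compact Lie group \cite{ms}. It has finitely many components, and so its image in $\Mod(M)$ is finite.
\end{proof}

\section{A refinement}

The bijection \eqref{eq:chain} also describes the fibers over nongeneric periods. We thus recover the following known complement to the Torelli theorem (see the survey \cite{markman}).

\begin{corollary}\label{cor:cones}
For every $z\in\per$, the K\"ahler cones of the points of $\Ccal_z$ are pairwise disjoint and their union is dense in $C_z$. In particular, two structures in $\Ccal$ with the same period and a common K\"ahler class are isotopic.
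\end{corollary}

\begin{proof}
Let $a$ be any generic vector for which $P=z+\RR a$ is a positive $3$-space. By \eqref{eq:chain}, applied with $o=z$, the set $\Ccal_z(P)$ is in bijection with $F$ and so has one element. Hence $\kappa(z,P)$ lies in exactly one of the K\"ahler cones in question. As $a$ varies, the rays spanned by these vectors fill a dense subset of $C_z$. It remains to note that K\"ahler cones are open in $C_z$.
\end{proof}

\begin{remark}
The last assertion of Corollary~\ref{cor:cones} implies the separation property that earlier proofs establish at the outset: inseparable points with a common K\"ahler class coincide. One can see in \eqref{eq:chain} why no limit is needed. A diffeomorphism in $\diff^0(M)$ that identifies two of our families of complex structures at one point of $U$ commutes with the rotations. So the \emph{same} diffeomorphism identifies them at every point of $U$, and there is nothing that could degenerate.

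Limits of graphs still have a role in Huybrechts' theorem that inseparable points represent bimeromorphic manifolds (\cite{huy:basic}, Thm.~4.3). That theorem is what turns Theorem~\ref{thm:main} into a statement about bimeromorphic equivalence. We have neither used nor reproved it.
\end{remark}

\end{document}
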